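\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\title{Lifting the Auslander and Cohen--Macaulay conditions\\ along multi-filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

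\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a ring filtered by $\N^n$ with an admissible order. We prove that the Auslander--Gorenstein and Auslander regular conditions pass from the associated graded ring $G(R)$ to $R$, together with the grades of modules, under no further hypothesis. The Cohen--Macaulay property passes as well if the algebra $G(R)$ has any finite-dimensional filtration with noetherian associated graded algebra. It also passes if $G(R)$ is a skew polynomial ring, with arbitrary automorphisms, over a reduced commutative affine algebra, a Weyl algebra or an enveloping algebra. An example shows that some finiteness condition on $G(R)$ is needed. The proofs use a general re-filtration theorem and generic flatness.
\end{abstract}

\section{Regularity conditions on noncommutative algebras}

We first fix the terminology. Algebras are over a field $k$, \emph{affine} means finitely generated as an algebra, and \emph{noetherian} means left and right noetherian. The \emph{grade} of a finitely generated module $M$ over a noetherian ring $R$ is
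\[
j_R(M)=\inf\{i \mid \Ext^i_R(M,R)\neq0\}.
\]
The ring $R$ is \emph{Auslander--Gorenstein} if it has finite injective dimension on both sides and, for every finitely generated left or right module $M$ and every $i$, all submodules of $\Ext^i_R(M,R)$ have grade at least $i$. If its global dimension is also finite, it is \emph{Auslander regular}. A noetherian algebra $R$ is \emph{Cohen--Macaulay} if $\GK R<\infty$ and
\[
\GK M+j_R(M)=\GK R
\]
for all nonzero finitely generated left or right modules $M$. We use the following standard facts; see \cite{Bj,Lev} for the first two and \cite[Theorem 4.2]{Ek} for the third.
\begin{enumerate}[({A}1)]
\item Let $N$ be a finitely generated module over an Auslander--Gorenstein ring $A$. Then $j(N)=\min\{j(N'),j(N/N')\}$ for every submodule $N'$. If $N\ne0$, then $j=j(N)$ is finite and $\Ext^j_A(N,A)$ has grade exactly $j$.
\item (Rees lemma.) If $y$ is a regular normal non-unit of a noetherian ring $A$, then $j_A(N)=j_{A/(y)}(N)+1$ for finitely generated $A/(y)$-modules $N$. If $A$ is Auslander--Gorenstein, so is $A/(y)$.
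\item If $A$ is Auslander--Gorenstein or Auslander regular and $\sigma$ is an automorphism, then $A[y;\sigma]$ has the same property.
\end{enumerate}

A \emph{noetherian filtration} of an algebra $A$ is an exhaustive $\N$-filtration $W$ by finite-dimensional subspaces such that $\gr_WA$ is noetherian. In this case $A$ is affine and noetherian. If $V\ni1$ is a finite-dimensional generating subspace, then $W_m\subseteq V^{cm}$ for some $c$ and all $m\ge1$. Moreover
\begin{equation}\label{eq:gk}
\GK N=\limsup_{m\to\infty}\frac{\log\dim W_mN}{\log m}
\end{equation}
for every module $N$ with a good filtration $\{W_mN\}$; see \cite[Chapter 6]{KL}. An algebra is \emph{strongly noetherian} if its tensor product with every commutative noetherian algebra is noetherian. An automorphism is \emph{locally algebraic} if every element lies in a finite-dimensional stable subspace.

Now let $R$ be filtered by $\N^n$, in the sense recalled in Section~\ref{sec:aus}. For $n=1$ the Auslander conditions lift from $G(R)$ to $R$ by \cite{Bj}. For arbitrary $n$, G\'omez Torrecillas \cite[Theorem 4.3]{GT} (see also \cite[Theorem 3]{GTL04}) works under four hypotheses, in which $\Lambda=F_0R$.
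\begin{enumerate}[({H}1)]
\item $G(R)=\Lambda[y_1;\sigma_1]\cdots[y_s;\sigma_s]$, where the $y_i$ are homogeneous, each $\sigma_i$ restricts to an automorphism of $\Lambda$, and $\sigma_j(y_i)=q_{ji}y_i$ with $q_{ji}\in k^\times$ for $i<j$.
\item Every $F_\alpha R$ is a finitely generated left $\Lambda$-module.
\item $\Lambda$ has a standard filtration with $\gr\Lambda$ finitely presented and noetherian.
\item The $\sigma_i$ preserve that filtration.
\end{enumerate}
His conclusion is that $R$ is Auslander regular and Cohen--Macaulay if $G(R)$ or $\gr\Lambda$ is. We say that $R$ is \emph{of Ore type} if (H1) holds.

Outside Ore type, noetherianity and bounds on the global dimension lift in general \cite{GT99,GTL00,Li}. Shen, Zhou and Lu lift Auslander regularity for certain $\Z^r$-filtrations of connected graded algebras, and leave the Cohen--Macaulay property open in \cite[Remark 2.17]{SZL}. Related results on locally finite graded algebras are in \cite{ZSL}, and on skew PBW extensions in \cite{LV}.

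We show that the Auslander conditions need none of (H1)--(H4) (Theorem~\ref{thm:aus}). Our main result, Theorem~\ref{thm:main}, concerns the Cohen--Macaulay property. It replaces all four hypotheses by the existence of a noetherian filtration on the algebra $G(R)$, which need not be related to the grading. For algebras of Ore type it also removes (H2) and (H4) when $\Lambda$ is commutative and reduced, or $\gr\Lambda$ is a strongly noetherian domain. Over reduced Gorenstein commutative coefficients we obtain a necessary and sufficient condition (Corollary~\ref{cor:iff}).

The Cohen--Macaulay property does not lift unconditionally (Example~\ref{ex:cliff}). In that example $R$ is affine but $G(R)$ is not. We have not decided whether it lifts for \emph{every} affine $G(R)$.

\section{Multi-filtered modules and the Auslander condition}\label{sec:aus}

An \emph{admissible order} $\preceq$ on $\N^n$ is a total order compatible with addition and having $0$ as least element. It extends to a group order on $\Z^n$, for which every translate of $\N^n$ is well ordered. This justifies the inductions on degree below.

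\begin{definition}
A \emph{multi-filtration} of a ring $R$ is an increasing exhaustive family of additive subgroups $F_\alpha R$, $\alpha\in\N^n$, with $1\in F_0R$ and $F_\alpha R\,F_\beta R\subseteq F_{\alpha+\beta}R$. For algebras these are subspaces. The degree of $r\neq0$ is the least $\alpha$ with $r\in F_\alpha R$.

A \emph{filtration} of an $R$-module $M$ is a function $\deg\colon M\setminus\{0\}\to\Z^n$, with values in a translate of $\N^n$, such that the sets $F_\alpha M=\{0\}\cup\{z\mid\deg z\preceq\alpha\}$ are subgroups and $F_\beta R\,F_\alpha M\subseteq F_{\alpha+\beta}M$. Define $F^-_\alpha M$ by strict inequality, and put
\[
G(M)=\bigoplus_\alpha F_\alpha M/F_\alpha^-M .
\]
The class of $z\ne0$ in degree $\deg z$ is its \emph{symbol}. The filtration is \emph{good} if $G(M)$ is finitely generated over $G(R)$.
\end{definition}

A submodule $L\subseteq M$ inherits the degree function, and a nonzero class in $M/L$ receives the least degree of its representatives. The sequence $0\to G(L)\to G(M)\to G(M/L)\to0$ is then exact. Also, $G(M)=0$ only if $M=0$. If the symbols of $z_1,\dots,z_r$ generate $G(M)$, induction on degree gives, for every $z\ne0$, an expression
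\begin{equation}\label{eq:div}
z=\sum_l r_lz_l,\qquad \deg r_l+\deg z_l\preceq\deg z\quad\text{whenever } r_l\neq0 .
\end{equation}

Suppose that $G(R)$ is left noetherian. By \eqref{eq:div}, so is $R$. Every finitely generated module has a good filtration, as a quotient of a free module, and subquotients of good filtrations are good. Applying \eqref{eq:div} to successive kernels, we obtain for each good filtration on $M$ a resolution $P_\bullet\to M$ by finitely generated filtered free modules such that $G(P_\bullet)\to G(M)$ is a free resolution.

The next lemma replaces the spectral sequence used in \cite{Bj}. Part (a) is the usual argument; compare \cite[Lemma 2.14]{SZL}. The point of part (b) is that only finitely many of the higher differentials are nonzero, although they are indexed by the positive elements of $\Z^n$, which need not be well ordered.

\begin{lemma}\label{lem:cx}
Let $G(R)$ be right noetherian. Let $(C,d)$ be a cochain complex of right modules with good filtrations, such that $d$ does not raise degrees.
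\begin{enumerate}[(a)]
\item $G(H^i(C))$ is a subquotient of $H^i(G(C))$.
\item If $H^{j-1}(G(C))=0$ and $H^j(C)=0$, then $H^j(G(C))$ has a finite chain of submodules whose factors are isomorphic to subquotients of $H^{j+1}(G(C))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\im G(d)\subseteq G(\im d)\subseteq G(\ker d)\subseteq\ker G(d)$.

For (b), let $0\neq y=dx\in C^j$, with $\deg x$ minimal. If $\deg x\succ\deg y$, the symbol of $x$ is a cycle of $G(C)$, hence a boundary. We could then lower $\deg x$ by subtracting a boundary. So $\deg x=\deg y$, which proves $G(\im d^{j-1})=\im G(d^{j-1})$. As $H^j(C)=0$, it follows that
\[
H^j(G(C))=Z/Z_\infty,\qquad Z=\ker G(d^j),\quad Z_\infty=G(\ker d^j).
\]

For $\alpha,\gamma\in\Z^n$ with $\gamma\succ0$, put $K_{\alpha,\gamma}=\{x\in F_\alpha C^j\mid dx\in F_{\alpha-\gamma}C^{j+1}\}$. Let $Z_\gamma$ be the sum over $\alpha$ of the images of $K_{\alpha,\gamma}$ in $G_\alpha(C^j)$. Let $Z_\gamma^+$ be the part coming from those $x$ with $dx\in F^-_{\alpha-\gamma}C^{j+1}$. Similarly, let $B_\gamma$ be the sum of the images of $dK_{\alpha,\gamma}$ in $G_{\alpha-\gamma}(C^{j+1})$, and $B_\gamma^-$ the part coming from $x\in F_\alpha^-C^j$. These are graded submodules. The map $x\mapsto dx$ induces an isomorphism
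\begin{equation}\label{eq:ZB}
Z_\gamma/Z_\gamma^+\cong B_\gamma/B_\gamma^-,
\end{equation}
since the corresponding components of both sides are the same quotient of $K_{\alpha,\gamma}$. For $0\prec\gamma\prec\gamma'$ we have
\begin{gather*}
Z_\infty\subseteq Z_{\gamma'}\subseteq Z_\gamma^+\subseteq Z_\gamma\subseteq Z,\\
\im G(d^j)\subseteq B_\gamma^-\subseteq B_\gamma\subseteq B^-_{\gamma'}\subseteq\ker G(d^{j+1}).
\end{gather*}
In particular \eqref{eq:ZB} is a subquotient of $H^{j+1}(G(C))$.

Let $\Sigma$ be the set of $\gamma\succ0$ for which \eqref{eq:ZB} is nonzero. An infinite increasing sequence in $\Sigma$ would give a strictly ascending chain of modules $B_\gamma$. An infinite decreasing sequence would give a strictly ascending chain of modules $Z_\gamma$. Both are excluded by noetherianity, so $\Sigma$ is finite, say $\Sigma=\{\gamma_1\prec\dots\prec\gamma_r\}$.

Let $z\in Z\setminus Z_\infty$ be homogeneous of degree $\alpha$. Choose $x$ with symbol $z$ and with $\deg dx$ minimal, and put $\gamma=\alpha-\deg dx$. Then $z\in Z_{\gamma'}$ exactly when $\gamma'\preceq\gamma$, and $z\in Z^+_{\gamma'}$ exactly when $\gamma'\prec\gamma$. Hence $\gamma\in\Sigma$. It follows that $Z=Z_{\gamma_1}$, $Z^+_{\gamma_i}=Z_{\gamma_{i+1}}$ and $Z^+_{\gamma_r}=Z_\infty$, or that $Z=Z_\infty$ if $\Sigma$ is empty. This is the required chain.
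\end{proof}

\begin{theorem}\label{thm:aus}
Let $R$ be a multi-filtered ring. If $G(R)$ is Auslander--Gorenstein, then so is $R$, and
\[
j_R(M)=j_{G(R)}(G(M))
\]
for every module $M$ with a good filtration. If $G(R)$ is Auslander regular, then so is $R$.
\end{theorem}

\begin{proof}
Put $A=G(R)$, take a resolution $P_\bullet\to M$ as above, and let $C=\Hom_R(P_\bullet,R)$. Give each dual basis element the negative of the degree of the corresponding basis element. Then $d$ does not raise degrees and $G(C)=\Hom_A(G(P_\bullet),A)$.

By Lemma~\ref{lem:cx}(a), $G(\Ext_R^i(M,R))$ is a subquotient of $\Ext^i_A(G(M),A)$. On both sides, this bounds the injective dimension of $R$ and gives $j_R(M)\ge j_A(G(M))$. If $N\subseteq\Ext^i_R(M,R)$, then $G(N)$ is also a subquotient of $\Ext^i_A(G(M),A)$. So $j_R(N)\ge j_A(G(N))\ge i$ by (A1), and $R$ is Auslander--Gorenstein.

Let $M\ne0$ and $j=j_A(G(M))$. If $\Ext_R^j(M,R)$ were zero, Lemma~\ref{lem:cx}(b) would show that $\Ext^j_A(G(M),A)$ has grade at least $j+1$, contrary to (A1). This proves the equality of grades.

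Finally, the proof of Lemma~\ref{lem:cx}(a) applies to the complex of filtered abelian groups $\Hom_R(P_\bullet,M')$, for any $M'$ with a good filtration. If $A$ has global dimension $g$, it gives $\Ext_R^{g+1}(M,M')=0$ for all finitely generated $M$ and $M'$. Hence $R$ has global dimension at most $g$, as in \cite{GTL00}.
\end{proof}

\begin{example}
Theorem~\ref{thm:aus} applies in cases where no re-filtration by $\N$ exists. Let $\Lambda=k(t_1,t_2,\dots)$ and $R=\Lambda[x_1][x_2;\delta]$, with $\delta(x_1)=0$ and $\delta(t_i)=x_1^i$. A lexicographic filtration has $G(R)=\Lambda[y_1,y_2]$. Suppose that $R$ had an $\N$-filtration with $R_0=\Lambda$ and $\gr R$ noetherian. A term $R_m$ containing $x_2$ would be finite-dimensional over $\Lambda$, yet it would contain $x_2t_i-t_ix_2=x_1^i$ for every $i$.
\end{example}

\section{Re-filtration and Gelfand--Kirillov dimension}

From now on $R$ is a multi-filtered algebra. Every filtered module satisfies
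\begin{equation}\label{eq:low}
\GK M\ge\GK G(M);
\end{equation}
see \cite[Theorem 2.8]{GT99}. Indeed, if finite-dimensional graded subspaces $\bar V\subseteq G(R)$ and $\bar E\subseteq G(M)$ are lifted to $V$ and $E$, then $\bar V^m\bar E\subseteq G(V^mE)$, and the last space has the same dimension as $V^mE$.

To reverse this inequality we need two lemmas. The first is the choice of weights on which re-filtration rests \cite{BGL,GT}. The second is a relative form of Lewin's theorem \cite{Lew} that noetherian connected graded algebras are finitely presented.

\begin{lemma}\label{lem:w}
Given finitely many pairs $\beta\prec\alpha$ in $\N^n$, there is a vector $w$ of positive integers with $w\cdot\beta<w\cdot\alpha$ for all of them.
\end{lemma}

\begin{proof}
The differences $\alpha-\beta$ and the standard basis vectors $\epsilon_i$ are all $\succ0$. So no nontrivial combination of them with nonnegative rational coefficients vanishes. By Gordan's theorem of the alternative, some rational linear form is positive on all of them. Clear denominators.
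\end{proof}

\begin{lemma}\label{lem:fp}
Let $A$ be a left noetherian $\N^n$-graded algebra. Let $\cF=k\langle X\rangle$ be graded, with $X$ finite and homogeneous, and let $\pi\colon\cF\to A$ be a graded surjection. Then the ideal $J=\ker\pi$ is generated by $J_0$ and finitely many homogeneous elements. If $\dim A_0<\infty$, then $J$ is finitely generated.
\end{lemma}

\begin{proof}
Choose homogeneous $b_1,\dots,b_r\in\cF$ of nonzero degree whose images generate $A_+=\bigoplus_{\alpha\ne0}A_\alpha$ as a left ideal. Include among them all elements of $X$ of nonzero degree. For each $i$ and each $x\in X$, choose a homogeneous element of $J$ of the form $b_ix-\sum_lc_lb_l$. Choose also finitely many homogeneous elements $\sum_ls_lb_l\in J$ such that the rows $(\pi(s_l))$ generate the module of left syzygies of the $\pi(b_l)$. Let $J'$ be the ideal generated by $J_0$ and these two families.

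The first family makes $J'+\sum\cF b_l$ a two-sided ideal, so it contains $\cF_+$. A homogeneous $f\in J$ of nonzero degree is therefore congruent modulo $J'$ to a homogeneous sum $\sum f_lb_l$. The row $(\pi(f_l))$ is a syzygy, so the second family lets us assume that every $f_l$ lies in $J$. Since $\deg f_l\prec\deg f$, induction gives $f\in J'$.

If $\dim A_0<\infty$, then $J_0$ has finite codimension in the affine algebra $\cF_0$, and so is a finitely generated ideal of $\cF_0$.
\end{proof}

We now set up a presentation that will be used twice. Suppose that $G(R)$ is left noetherian and $F_0R$ is affine. Then $G(R)$ is affine, being generated by $F_0R$ and homogeneous generators of the left ideal $G(R)_+$. Let $M$ have a good filtration, shifted so that its degrees lie in $\N^n$.

Choose any finite sets $X\subseteq R$ and $E\subseteq M$ of nonzero elements whose symbols generate $G(R)$ and $G(M)$. Let $\cF=k\langle X\rangle$, and let $P$ be the free left $\cF$-module on $E$, both graded by the degrees of these elements. Let $\phi$ denote the evaluation maps to $R$ and $M$, and $\pi$ the graded maps to $G(R)$ and $G(M)$. If $f$ is homogeneous of degree $\alpha$, then $\phi(f)$ lies in $F_\alpha$ and has class $\pi(f)$. In particular $\phi(J_0)=0$. Fix a graded complement $H$ of $\ker\pi$ in $P$. By induction on degree, $\phi$ maps $H_{\preceq\alpha}$ bijectively onto $F_\alpha M$. The same holds for a complement in $\cF$.

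Lemma~\ref{lem:fp} and noetherianity of $P/JP$ give finitely many homogeneous elements $\rho\in\ker\pi$, in $\cF$ or in $P$, which we call \emph{relations}, with the following property.
\begin{itemize}
\item[$(*)$] Every homogeneous element of $P$ is the sum of an element of $H$, an element of $\cF J_0P$, and products $p\rho q$, all homogeneous of the same degree.
\end{itemize}
Here $p\in\cF$ and $q\in P$, and the factor $q$ is omitted when $\rho\in P$. Each relation has a \emph{tail} $\rho'$, a sum of homogeneous elements of degrees $\prec\deg\rho$ with $\phi(\rho')=\phi(\rho)$. If $\dim F_0R<\infty$, we include generators of $J_0$ among the relations, with zero tails, and omit $\cF J_0P$ from $(*)$.

The following theorem frees the re-filtration of \cite[Theorem 4.1]{GT} from any assumption on the shape of $G(R)$, when $F_0R$ is affine. It also re-filters a given module.

\begin{theorem}\label{thm:refilt}
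Suppose that $G(R)$ is left noetherian and $F_0R$ is affine, and let $M$ have a good filtration. Then $R$ and $M$ have compatible $\N$-filtrations such that $R_0=F_0R$, $\gr R\cong G(R)$ and $\gr M\cong G(M)$. Up to a shift on $M$, the new gradings are obtained from the old ones by $\alpha\mapsto w\cdot\alpha$, for a vector $w$ of positive integers.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:w}, choose $w$ so that every term of every tail has smaller $w$-degree than its relation. Let $R_m$ and $M_m$ be the images under $\phi$ of the elements of $w$-degree at most $m$. These are compatible filtrations, and $R_0=F_0R$.

In $(*)$, replacing $p\rho q$ by $p\rho'q$ preserves the image under $\phi$ and lowers the $w$-degree. So, by induction on $m$, $M_m$ is the image of the part of $H$ of $w$-degree at most $m$. Since $\phi$ is injective on $H$, the natural surjection $P\to\gr M$ is bijective on $H$. It kills $\ker\pi$, by the same replacement. Hence it induces an isomorphism $G(M)\to\gr M$. The same argument in $\cF$ gives a compatible algebra isomorphism $G(R)\to\gr R$.
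\end{proof}

For $n=1$, an equality of the following kind is due to McConnell and Stafford \cite[Theorem 1.3]{MS}. The idea of playing two filtrations against each other is taken from their paper, where it is attributed to Bernstein. We give a full proof, in which the second filtration need be neither standard nor compatible with the grading.

\begin{theorem}\label{thm:gk}
If the algebra $G(R)$ has a noetherian filtration, then $\GK M=\GK G(M)$ for every $R$-module $M$ with a good filtration.
\end{theorem}

\begin{proof}
Put $A=G(R)$ and $N=G(M)$. The algebra $A$ is affine and noetherian, and $F_0R$ is a factor of it. By Theorem~\ref{thm:refilt} we may assume that $R$ and $M$ are $\N$-filtered. Form the Rees objects $\tilde R=\bigoplus R_it^i$ and $\tilde M=\bigoplus M_it^i$, so that $\tilde R/t\tilde R=A$ and $\tilde M/t\tilde M=N$.

Choose finite sets $Y$ and $Y'$ of nonzero homogeneous generators of $A$ and $N$. Lift each such element $y$, of degree $i$, to an element $r_yt^i$ of $\tilde R$ or $\tilde M$. These lifts generate $\tilde R$ as a $k[t]$-algebra and $\tilde M$ as an $\tilde R$-module.

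Let $W$ be a noetherian filtration of $A$, and give $N$ a good $W$-filtration. Apply the presentation above to the filtered pair $(A,N)$, with $X\supseteq Y$ and $E\supseteq Y'$. Thus $\cF$ and $P$ are now graded by $W$-degree, and $\dim H_{\le m}=\dim W_mN$. Lift the remaining elements of $X$ and $E$ arbitrarily to $\tilde R$ and $\tilde M$. We obtain $k[t]$-linear surjections
\[
\psi\colon\cF[t]\to\tilde R,\qquad\psi\colon P[t]\to\tilde M ,
\]
which reduce to $\phi$ modulo $t$. For every relation $\rho$ we can therefore write $\psi(\rho-\rho')=t\,\psi(\rho'')$, with $\rho''$ in $\cF[t]$ or $P[t]$. Let $c$ bound the $W$-degrees of the words occurring in the finitely many $\rho''$.

Put $T_m=\psi(P_{\le m}[t])$. By $(*)$ and induction on $m$, the space $P_{\le m}$ is spanned by $H_{\le m}$ and products $p(\rho-\rho')q$ with $\deg p+\deg q\le m$. Hence
\[
T_m\subseteq\psi(H_{\le m})+tT_{m+c}.
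\]
Iterating $l$ times gives
\begin{equation}\label{eq:T}
\dim\,(T_m+t^l\tilde M)/t^l\tilde M\le l\,\dim W_{m+cl}N .
\end{equation}

Let $V\subseteq R$ be spanned by $1$ and the $r_y$ with $y\in Y$. Let $V'\subseteq M$ be spanned by the $r_y$ with $y\in Y'$. They generate $R$ and $M$. Let $a\ge1$ bound both the degrees and the $W$-degrees of the elements of $Y\cup Y'$. Then $V^{m-1}V'\,t^i\subseteq T_{am}$ for all $i\ge am$. The subspace
\[
\bigoplus_{am\le i<2am}V^{m-1}V'\,t^i
\]
of $T_{am}$ meets $t^{2am}\tilde M$ trivially, because the latter lies in degrees at least $2am$. So \eqref{eq:T} with $l=2am$ yields
\[
\dim V^{m-1}V'\le2\dim W_{(1+2c)am}N .
\]
By \eqref{eq:gk}, $\GK M\le\GK N$. The reverse inequality is \eqref{eq:low}.
\end{proof}

\begin{example}
It would not suffice in Theorem~\ref{thm:gk} that $G(R)$ be affine and Auslander regular. Let $\Lambda=k[u^{\pm1},v^{\pm1}]$ and $R=\Lambda[x;\sigma]$, with $\sigma(u)=u$ and $\sigma(v)=uv$, filtered by the degree in $x$. The module $M=R/R(x-1)\cong\Lambda$ has $\GK G(M)=2$. But the monomials $u^rx^iv^b\cdot1=u^{r+ib}v^b$, with $0\le r<b\le m$ and $0\le i\le m$, are distinct. Hence $\GK M\ge3$.
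\end{example}

\section{Lifting the Cohen--Macaulay property}

Before the main theorem we study algebras of Ore type whose automorphisms are not assumed to preserve a noetherian filtration. We keep the notation of (H1).

If $W$ is a noetherian filtration of $\Lambda$ and $a_1,\dots,a_r\in\Lambda$, there is a constant $c$ such that
\begin{equation}\label{eq:ctrl}
W_m\cap\sum_l\Lambda a_l\subseteq\sum_lW_{m+c}\,a_l\qquad\text{for all }m.
\end{equation}
To see this, take finitely many elements of $\sum\Lambda a_l$ whose symbols generate its associated graded module. Choose $c$ so that they lie in $\sum W_ca_l$, and apply \eqref{eq:div}. We need $c$ to be uniform in the $a_l$.

\begin{lemma}\label{lem:unif}
Let $W$ be a noetherian filtration of $\Lambda$ with $\gr\Lambda$ strongly noetherian. Fix $r$ and a finite-dimensional subspace $U\subseteq\Lambda$. Then one constant $c$ satisfies \eqref{eq:ctrl} for all $a_1,\dots,a_r\in U$.
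\end{lemma}

\begin{proof}
We use the theorem of Artin, Small and Zhang \cite[Theorem 0.1]{ASZ}. It says that if $\cO$ is a commutative affine domain and $B$ is a strongly noetherian $\cO$-algebra, then every finitely generated $B$-module becomes flat over $\cO$ after inverting a suitable nonzero element of $\cO$.

The tuples $(a_l)$ are the $k$-points of an affine space. By noetherian induction it suffices to find, for each integral closed subscheme $\operatorname{Spec}\cO$, a constant valid at the $k$-points of a nonempty open subset. Filter $\Lambda\otimes\cO$ by $W_m\otimes\cO$. Let $\cI$ be the left ideal generated by the universal tuple, and let $Q=(\Lambda\otimes\cO)/\cI$, with the quotient filtration $Q_m$. Since $\gr\Lambda\otimes\cO$ is noetherian, the proof of \eqref{eq:ctrl} applies to $\cI$ and gives a constant $c$.

After inverting an element of $\cO$, we may assume that $\gr Q$ is flat over $\cO$. Then every $Q/Q_m$ is flat. So $Q_m\otimes k(z)\to Q\otimes k(z)$ is injective at each $k$-point $z$. This says that every element of $W_m\cap\sum\Lambda a_l(z)$ is the specialization of an element of $\cI\cap(W_m\otimes\cO)$. Thus $c$ works at $z$.
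\end{proof}

\begin{proposition}\label{prop:ore}
Let $R$ be of Ore type, and let $\Lambda$ be Auslander--Gorenstein and Cohen--Macaulay, with a noetherian filtration $W$. Assume that the $\sigma_i$ are locally algebraic on $\Lambda$, and that either they preserve $W$ or $\gr\Lambda$ is strongly noetherian. Then $R$ is Auslander--Gorenstein and Cohen--Macaulay, and $\GK R=\GK\Lambda+s$. If $\Lambda$ is Auslander regular, so is $R$.
\end{proposition}

\begin{proof}
Put $A=G(R)$ and $e=\GK\Lambda$. The Auslander conditions follow from (A3) and Theorem~\ref{thm:aus}. The hypotheses are left-right symmetric. A finitely generated module is a finite sum of cyclic submodules; its dimension is the largest of their dimensions and its grade is the smallest of their grades. So it suffices to prove
\[
\GK M+j_R(M)=e+s\qquad\text{for } M=R/L\neq0 .
\]

\emph{Step 1: refining the filtration.} Choose $x_i\in R$ with symbol $y_i$. By induction on degree, the ordered monomials $x^\gamma$, $\gamma\in\N^s$, form a left $\Lambda$-basis of $R$. As in \cite{GT}, order $\N^s$ by comparing $\sum\gamma_i\deg y_i$ and breaking ties lexicographically. Taking the largest exponent of an element as its degree defines a multi-filtration with the same associated algebra $A$. Thus we may assume $n=s$ and $\deg y_i=\epsilon_i$. Since the $q_{ji}$ are scalars, the $\sigma_i$ commute on $\Lambda$. Write $\sigma^\gamma=\prod\sigma_i^{\gamma_i}$.

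\emph{Step 2: the grade.} Choose $g_1,\dots,g_r\in L$ whose symbols $a_ly^{\gamma_l}$ generate $G(L)$. Then
\[
G(M)=\bigoplus_\gamma(\Lambda/I_\gamma)y^\gamma,\qquad
I_\gamma=\sum_{l:\ \gamma-\gamma_l\in\N^s}\Lambda\,\sigma^{\gamma-\gamma_l}(a_l).
\]
Let $D\geq 0$ bound the entries of the $\gamma_l$. For $\nu\in\{0,\dots,D\}^s$ put $\Delta_\nu=\{i\mid\nu_i=D\}$ and $S_\nu=\Lambda/I_\nu$. The blocks $\nu+\N^{\Delta_\nu}$ partition $\N^s$, and
\begin{equation}\label{eq:block}
I_{\nu+\beta}=\sigma^\beta(I_\nu)\qquad(\beta\in\N^{\Delta_\nu}).
\end{equation}
Order the blocks compatibly with the componentwise order on the $\nu$. This gives a finite chain of submodules of $G(M)$ with factors $A_\nu\otimes_\Lambda S_\nu$, where $A_\nu=A/(y_i\mid i\notin\Delta_\nu)$.

Since $A_\nu$ is free over $\Lambda$ on both sides, such a factor has grade $j_\Lambda(S_\nu)$ over $A_\nu$. By (A2) its grade over $A$ is $j_\Lambda(S_\nu)+s-\#\Delta_\nu$. As it equals $\bigoplus_\beta y^\beta\otimes S_\nu$, its dimension is at least $\GK S_\nu+\#\Delta_\nu$. Put
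\[
d=\max\{\GK S_\nu+\#\Delta_\nu\mid S_\nu\ne0\}.
\]
Because $\Lambda$ is Cohen--Macaulay, (A1) and Theorem~\ref{thm:aus} give $j_R(M)=e+s-d$. Also $\GK M\ge d$ by \eqref{eq:low}. It remains to prove $\GK M\le d$.

\emph{Step 3: bounding coefficients.} The $\sigma_i$ commute and are locally algebraic. So there is a finite-dimensional generating subspace $U$ of $\Lambda$ that contains $1$ and the $a_l$ and is stable under every $\sigma_i$. Consider the finitely many equations
\[
x_iu=\sigma_i(u)x_i+\cdots,\qquad x_jx_i=q_{ji}x_ix_j+\cdots,\qquad g_l=a_lx^{\gamma_l}+\cdots,
\]
where $u$ runs over a basis of $U$ and the dots denote terms of lower degree. By Lemma~\ref{lem:w}, choose $w$ so that all these terms have smaller $|\mu|:=w\cdot\mu$ than the corresponding leading term. Choose $\kappa\ge1$ so that their coefficients lie in $U^\kappa$.

Give weight $1$ to elements of $U$ and weight $\kappa w_i$ to $x_i$. In each equation the lower terms have weight no greater than the leading term. Take a word of weight at most $p$ in which $x_i$ occurs $\gamma_i$ times. Reordering it by the first two equations, and using induction on $|\gamma|$, we write it as its leading term, which lies in $U^{p-\kappa|\gamma|}x^\gamma$, plus an element of $\sum_{|\mu|<|\gamma|}U^{p-\kappa|\mu|}x^\mu$. In particular, for $\gamma=\beta+\gamma_l$ there is $q\in k^\times$ with
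\begin{equation}\label{eq:shift}
x^\beta g_l\in q\,\sigma^\beta(a_l)x^\gamma+\sum_{|\mu|<|\gamma|}U^{1+\kappa(|\gamma|-|\mu|)}x^\mu .
\end{equation}

\emph{Step 4: counting.} One constant $c$ satisfies \eqref{eq:ctrl} for all the ideals $I_\gamma$, with the generators displayed in Step 2. If the $\sigma_i$ preserve $W$, this follows from \eqref{eq:block}, because there are finitely many $\nu$. Otherwise it follows from Lemma~\ref{lem:unif}, because those generators lie in $U$.

Choose $b$ with $U\subseteq W_b$, and put
\[
\theta=c+b(\kappa+1),\qquad Q_p=\sum_\gamma W_{p-\theta|\gamma|}\,x^\gamma ,
\]
where $W_m=0$ for $m<0$. We may take $b\ge1$. Let $\lambda\in I_\gamma\cap W_{p-\theta|\gamma|}$. By \eqref{eq:ctrl} and \eqref{eq:shift}, $\lambda x^\gamma$ is congruent modulo $L$ to a sum of terms $\lambda_\mu x^\mu$ with $|\mu|<|\gamma|$ and
\[
\lambda_\mu\in W_{p-\theta|\gamma|+c+b+b\kappa(|\gamma|-|\mu|)}\subseteq W_{p-\theta|\mu|}.
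\]
Let $T_\gamma$ be a complement of $I_\gamma\cap W_{p-\theta|\gamma|}$ in $W_{p-\theta|\gamma|}$. Induction on $|\gamma|$ now gives $Q_p\subseteq L+\sum T_\gamma x^\gamma$.

Choose $c'$ with $W_p\subseteq U^{c'p}$ for all $p\geq1$. Since $U$ is stable, \eqref{eq:block} shows that $\dim T_\gamma\le\dim(U^{c'p}+I_\nu)/I_\nu$ for $\gamma$ in the block of $\nu$. Therefore
\[
\dim(Q_p+L)/L\le\sum_\nu(p+1)^{\#\Delta_\nu}\dim(U^{c'p}+I_\nu)/I_\nu .
\]
By Step 3, $(U+\sum kx_i)^m\subseteq Q_p$ for some $p$ that is linear in $m$. Hence $\GK M\le d$.
\end{proof}

The next lemma will show that local algebraicity need not be assumed. For one automorphism of a commutative domain over an algebraically closed field, it is a theorem of Zhang \cite{Zh}.

\begin{lemma}\label{lem:la}
Let $A=\Lambda[y_1;\sigma_1]\cdots[y_s;\sigma_s]$ be as in \textup{(H1)}, with $e=\GK\Lambda<\infty$. Suppose that $\Lambda$ has a noetherian filtration with $\gr\Lambda$ a domain, or that $\Lambda$ is commutative, affine, reduced and equidimensional. If $\GK A\le e+s$, then every $\sigma_i$ is locally algebraic on $\Lambda$.
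\end{lemma}

\begin{proof}
We first claim that $\Lambda$ has a noetherian filtration $W$ such that $\gr\Lambda$ embeds in a finite product of graded factor domains $B_i$, with
\begin{equation}\label{eq:B}
\limsup_{m\to\infty}\frac{\log h(m)}{\log m}=e,\qquad h(m)=\min_i\dim(B_i)_{\le m}.
\end{equation}
If $\gr\Lambda$ is a domain, this is \eqref{eq:gk}.

In the commutative case take a Noether normalization $Z=k[t_1,\dots,t_e]\subseteq\Lambda$. Then $\Lambda$ embeds in a finite product of finite extensions of $k(t_1,\dots,t_e)$. The total degree is the negative of a discrete valuation of that field. Let $d_i$ be its finitely many extensions to the factors, with values in $\frac1N\Z$, and put
\[
W_m=\{f\in\Lambda\mid Nd_i(f)\le m\text{ for all }i\}.
\]
For $f\in W_m$, the $l$-th coefficient of the characteristic polynomial of $f$ lies in $Z$ and has degree at most $ml/N$. So $W_m=0$ for $m<0$, and the Rees algebra $\bigoplus W_m\tau^m$ is integral over $k[\tau,t_1\tau^N,\dots,t_e\tau^N]$. By finiteness of integral closure it is a finite module over this ring, so $W$ is noetherian. Let $B_i$ be the image of $\gr\Lambda$ in the graded domain associated with $d_i$. Each $B_i$ contains a polynomial ring in $e$ variables, and the claim follows.

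Suppose now that some $\sigma_i$, say $\sigma=\sigma_1$, is not locally algebraic. Let $V\ni1$ be a finite-dimensional generating subspace of $\Lambda$. The spaces $V+\sigma V+\dots+\sigma^mV$ increase strictly, since otherwise one of them would be a stable generating subspace. So the $m$-th has dimension greater than $m$.

For large $m$ put $D=\lfloor m^{1/(e+1)}\rfloor$. Then $\dim W_D\le D^{e+1}\le m$. Hence there are $v\in V$ and $i\le m$ such that $f=\sigma^i(v)$ has degree greater than $D$. Let $B$ be one of the factor domains in which the symbol of $f$ is nonzero.

Cut $\{0,\dots,m\}$ into at most $2m/D$ intervals, each having at most $D$ elements. The part of $B$ with degrees in one of these intervals has dimension at least $Dh(m)/2m$. Lift a homogeneous basis of this part to elements $b\in W_m$ of the same degrees. The products $bf^j$, $0\le j\le m$, are linearly independent. Indeed their symbols are independent in $B$, because $B$ is a domain and different values of $j$ give different degrees. There are at least $Dh(m)/2$ such products.

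Take $\gamma\in\N^s$ with $m\le\gamma_1\le2m$ and $\gamma_l\le m$ for $l>1$. Then
\[
bf^jy^\gamma=b\,y_1^{\,i}\,v^j\,y^{\gamma-i\epsilon_1}\in\Big(V+\sum_l ky_l\Big)^{cm},
\]
with $c$ independent of $m$. These are at least $m^sDh(m)/2$ linearly independent elements. By \eqref{eq:B}, $\GK A\ge e+s+1/(e+1)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a multi-filtered algebra such that $G(R)$ is Auslander--Gorenstein and Cohen--Macaulay. Assume one of the following.
\begin{enumerate}[(i)]
\item The algebra $G(R)$ has a noetherian filtration.
\item $R$ is of Ore type, and $\Lambda$ has a noetherian filtration such that $\gr\Lambda$ is a strongly noetherian domain.
\item $R$ is of Ore type, and $\Lambda$ is commutative, affine and reduced.
\end{enumerate}
Then $R$ is Auslander--Gorenstein and Cohen--Macaulay, and $\GK R=\GK G(R)$. If $G(R)$ is Auslander regular, then so is $R$, and the word ``reduced'' may be omitted from \textup{(iii)}.
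\end{theorem}

\begin{proof}
The Auslander conditions lift by Theorem~\ref{thm:aus}. Put $A=G(R)$. In case (i), Theorems~\ref{thm:aus} and~\ref{thm:gk} give, for every nonzero left or right module with a good filtration,
\[
\GK M+j_R(M)=\GK G(M)+j_A(G(M))=\GK A=\GK R .
\]

In cases (ii) and (iii), the $y_i$ form a regular normal sequence in $A$ with quotient $\Lambda$. By (A2), $\Lambda$ is Auslander--Gorenstein and $j_A(S)=j_\Lambda(S)+s$ for finitely generated $\Lambda$-modules $S$. Hence $\Lambda$ is Cohen--Macaulay and $\GK A=\GK\Lambda+s$. In case (iii) this makes $\Lambda$ equidimensional, because $\Lambda/\mathfrak p$ has grade $0$ for each minimal prime $\mathfrak p$. By Lemma~\ref{lem:la} the $\sigma_i$ are locally algebraic, so Proposition~\ref{prop:ore} applies. In case (iii) we use any standard filtration of $\Lambda$, whose associated algebra is commutative and affine, hence strongly noetherian.

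Finally, if $A$ has finite global dimension, so does $\Lambda$, since $A$-projective resolutions of $\Lambda$-modules are $\Lambda$-projective. A commutative noetherian ring of finite global dimension is reduced.
\end{proof}

Condition (i) is automatic when $\dim F_0R<\infty$, since the noetherian algebra $G(R)$ is then locally finite for the total degree. This includes the situation of \cite[Remark 2.17]{SZL}. It also holds when $G(R)$ is a finite module over an affine centre \cite[Theorem 3.1]{YZ}. Condition (ii) holds for Ore type over Weyl algebras and over enveloping algebras of finite-dimensional Lie algebras.

\begin{corollary}\label{cor:iff}
Let $R$ be of Ore type over a commutative affine algebra $\Lambda$ that is reduced and Gorenstein. The following are equivalent.
\begin{enumerate}[(a)]
\item $R$ is Cohen--Macaulay.
\item $G(R)$ is Cohen--Macaulay.
\item $\Lambda$ is equidimensional and every $\sigma_i$ is locally algebraic on $\Lambda$.
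\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $G(R)$, filtered by its grading, is itself of Ore type. So it suffices to prove that (a) and (c) are equivalent. An equidimensional Gorenstein affine algebra is Auslander--Gorenstein and Cohen--Macaulay, so (c) implies (a) by Proposition~\ref{prop:ore}.

Assume (a). Let $\mathfrak m$ be a maximal ideal of $\Lambda$ and $M=R\otimes_\Lambda\Lambda/\mathfrak m$. Since $R$ is free on the $x^\gamma$ as a left and as a right $\Lambda$-module, $j_R(M)=\operatorname{ht}\mathfrak m$ and $\GK M\ge s$. In the filtration of Theorem~\ref{thm:refilt}, $R_m$ is a free right $\Lambda$-module of rank $O(m^s)$, so $\GK M\le s$. Thus $\GK R=s+\operatorname{ht}\mathfrak m$ for every $\mathfrak m$. It follows that $\Lambda$ is equidimensional and, by \eqref{eq:low}, that $\GK G(R)\le\GK\Lambda+s$. Now apply Lemma~\ref{lem:la}.
\end{proof}

\begin{remark}
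The theorem of \cite{GT} is recovered as follows. Under (H1), (H3) and (H4), the subspaces $\sum_{i+\gamma_1+\dots+\gamma_s\le m}\Lambda_iy^\gamma$ form a noetherian filtration of $G(R)$. If $G(R)$ is Auslander regular and Cohen--Macaulay, Theorem~\ref{thm:main}(i) applies. If instead $\gr\Lambda$ has these properties, then so does $\Lambda$, and Proposition~\ref{prop:ore} applies. The quantized enveloping algebra $U_q(C)$ is of Ore type over a Laurent polynomial ring, with diagonal $\sigma_i$, by \cite[Proposition 10.1]{DP}. Its regularity properties, proved in \cite{GT,GTL04}, are therefore a case of Proposition~\ref{prop:ore}.

The same proposition shows that $\Lambda[x;\sigma,\delta]$ is Auslander regular and Cohen--Macaulay for a Weyl algebra or enveloping algebra $\Lambda$, \emph{any} locally algebraic automorphism $\sigma$ and any $\sigma$-derivation $\delta$. No $\sigma$-stable noetherian filtration has to be found.
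\end{remark}

We close by showing that conditions (i)--(iii) cannot simply be deleted. The construction is modelled on the algebra of Resco and Small \cite{RS}, with a Clifford algebra in place of their inseparable field extension, so that it works in characteristic zero.

\begin{example}\label{ex:cliff}
Let $k=\mathbb Q(t_1,t_2,\dots)$. Let $\Lambda$ be the Clifford algebra with generators $e_1,e_2,\dots$ and relations $e_i^2=t_i$ and $e_ie_j=-e_je_i$ for $i\neq j$. It is a central localization of a skew polynomial ring over $\mathbb Q$, hence a domain. It is locally finite-dimensional over $k$, hence a division ring. The linear map
\[
\delta(e_1)=e_2,\qquad\delta(e_i)=e_{i+1}-\frac{t_i}{t_{i-1}}\,e_{i-1}\quad(i\ge2)
\]
is skew-adjoint for the quadratic form, so it extends to a $k$-derivation of $\Lambda$.

Let $S=\Lambda[x;\delta]$ and $V=k+ke_1+kx$. By induction $e_i\in V^i$, so $S$ is affine. The space $V^{m(m+1)/2}$ contains the $2^m$ linearly independent square-free monomials in $e_1,\dots,e_m$. Hence $\GK S=\infty$.

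On the other hand, $\gr S=\Lambda[y]$ is a principal ideal domain with $\GK\Lambda[y]=1$. A nonzero finitely generated module over it either has a free summand, and so has grade $0$ and dimension $1$, or is finite-dimensional over $\Lambda$, and so has grade $1$ and dimension $0$.

Filter $R=S\times k[x]$ by the degree in $x$. Then $G(R)=\Lambda[y]\times k[y]$ is Auslander regular and Cohen--Macaulay. The affine algebra $R$ has $\GK R=\infty$, while its module $k[x]/(x)$ has dimension $0$ and grade $1$. So the Cohen--Macaulay equality fails for $R$.
\end{example}

The case left open is that of an affine $G(R)$ satisfying none of (i)--(iii). Affine noetherian algebras without noetherian filtrations exist \cite{SZ}, but we know of none that is Auslander regular and Cohen--Macaulay. For an arbitrary Auslander--Gorenstein and Cohen--Macaulay $G(R)$, Theorem~\ref{thm:aus} and \eqref{eq:low} give one inequality:
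\[
\GK M+j_R(M)\ge\GK G(R)
\]
for every nonzero finitely generated $R$-module $M$.

\end{document}
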